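\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsthm,mathtools,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\rd}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Erel}{E_{\mathrm{rel}}}
\newcommand{\sd}{\mathsf d}
\newcommand{\sL}{\mathsf L}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\begin{document}
\title[Quantitative soliton resolution for the Skyrme model]{Sharp quantitative soliton resolution for the corotational Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong recently showed that finite-energy corotational solutions of the Skyrme model scatter to a Skyrmion. We make this theorem quantitative, with the optimal dependence on the excess energy $E_*$. In every degree, we prove that (i) the remainder in the soliton resolution is bounded pointwise by a maximal function of the radiation wherever that function is small, with constants independent of the energy; (ii) the map obeys the Strichartz estimates of a free wave, including the endpoint, while integrated local energy decay holds with the bound $E_*\log(2+E_*)$; and (iii) these spacetime bounds are sharp at every energy. The logarithm comes from waves on many scales that together hold a large baryon number in a fixed ball.
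\end{abstract}
\maketitle

\section{Introduction}

\subsection{The classical Skyrme model}
In Skyrme's theory \cite{Skyrme}, a baryon is a topological soliton of a field $\Psi:\R^{1+3}\to\mathbb S^3$, and the baryon number is the degree of $\Psi$. The action is that of wave maps plus a quartic term. The quartic term sets a unit length and prevents collapse below it. A solution of large energy, however, can be nonlinear on many scales above the unit length, and on these scales it behaves like an energy-supercritical wave map. We determine how much this range of scales can delay relaxation to the soliton.

\subsection{Corotational symmetry}
For $\Psi=(\cos\psi,\frac xr\sin\psi)$ with $\psi=\psi(t,r)$ and $r=|x|$, the field equation is
\begin{equation}\label{eq:skyrme}
 h^2(\psi_{tt}-\psi_{rr})-2r\psi_r+\sin(2\psi)\Bigl(\psi_t^2-\psi_r^2+1+\frac{\sin^2\psi}{r^2}\Bigr)=0,
\end{equation}
where $h=h(r,\psi)=(r^2+2\sin^2\psi)^{1/2}$. It conserves
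\[
 E(\psi,\psi_t)=\int_0^\infty\Bigl[\frac{h^2}2(\psi_t^2+\psi_r^2)+\sin^2\psi+\frac{\sin^4\psi}{2r^2}\Bigr]dr .
\]
For an integer $n\ge0$, let $\cE_{0,n}$ be the set of finite-energy data with $\psi(0)=0$ and $\psi(\infty)=n\pi$. Up to symmetries, these sets contain all finite-energy data.

\subsection{Main results}
McLeod and Troy \cite{MT} analyzed the stationary solutions of \eqref{eq:skyrme}, and Li \cite{Li} proved global regularity for large data. Small solutions scatter by \cite{GNR}, and the degree-one Skyrmion is linearly stable by \cite{CDSS}. Jeong \cite{J} proved that $\cE_{0,n}$ contains exactly one stationary solution $(Q,0)$, that the Cauchy problem is globally well-posed in $\cE_{0,n}$, and that every solution satisfies
\begin{equation}\label{eq:jeong}
 (\psi,\psi_t)=(Q,0)+(\psi_L,\rd_t\psi_L)+o_{\dot H^1\times L^2(\R^3)}(1)\qquad\text{as }t\to+\infty
\end{equation}
for a free wave $\psi_L$. This confirmed a prediction of Bizo\'n, Chmaj, and Rostworowski \cite{BCR}. The proof of \eqref{eq:jeong} treats one solution at a time. It does not bound the remainder, or the time spent far from $Q$, in terms of the \emph{excess energy}
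\[
 E_*\coloneqq E(\psi,\psi_t)-E(Q,0).
\]

Our first result bounds the remainder. We use the variable
\[
 w(t,r)\coloneqq\int_{Q(r)}^{\psi(t,r)}h(r,\theta)\,d\theta,\qquad\text{so that}\qquad|\psi-Q|\le\frac{|w|}r .
\]
By Lemma~\ref{lem:radiation}, the incoming and outgoing radiation fields
\[
 G_\pm(\tau)\coloneqq\lim_{r\to\infty}(w_r\pm w_t)(\tau\mp r,r)
\]
exist and satisfy $\|G_\pm\|_{L^2(\R)}^2\le8E_*$. With $G=|G_+|+|G_-|$, we set
\[
 \Theta(t)\coloneqq G(t)+\|G\|_{L^2(t-1,t+1)},\qquad
 \mu(t,r)\coloneqq\sup_{R\ge r}\frac1{2R}\int_{t-R}^{t+R}\Theta .
\]

\begin{thm}[Uniform soliton resolution]\label{thm:pointwise}
For every $n\ge0$ there are $\delta,C>0$, depending only on $n$, such that every solution in $\cE_{0,n}$ satisfies
\begin{equation}\label{eq:pointwise}
 \frac{|w(t,r)|}r+\sum_\pm\bigl|(w_r\pm w_t)(t,r)-G_\pm(t\pm r)\bigr|\le C\mu(t,r)
\end{equation}
at all points with $\mu(t,1+r)\le\delta$.
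\end{thm}

The left-hand side of \eqref{eq:pointwise} has a continuous representative; see \eqref{eq:transport}.

\begin{rem}[Scattering]
Theorem~\ref{thm:pointwise} contains \eqref{eq:jeong}. Indeed, $\mu(t,r)\le\frac1{2r}\int_0^{2r}\Theta^*$, where $\Theta^*$ is the decreasing rearrangement. By Hardy's inequality, $\mu(t,1)+\|\mu(t,\cdot)\|_{L^2(0,\infty)}\les\|\Theta\|_{L^2}$. Approximating $\Theta$ by compactly supported functions, we see that the left-hand side tends to zero as $t\to\infty$. Hence $w/r$, $w_t+\frac12G_-(t-r)$, and $w_r-\frac12G_-(t-r)$ tend to zero in $L^2(dr)$. Every $L^2$ function is the radiation field of a radial free wave on $\R^{1+5}$ \cite[Theorem~2.1]{DKM19}. We thus recover \cite[Proposition~3.6]{J}, which is the five-dimensional form of \eqref{eq:jeong}.
\end{rem}

Next we estimate the whole evolution in terms of $E_*$ alone. Let $\Psi_Q$ be the map with profile $Q$, and define the relative energy in a ball by
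\[
 \Erel(t;R)\coloneqq\int_0^R\Bigl[\frac{h^2}2\bigl(\psi_t^2+(\psi-Q)_r^2\bigr)+\sin^2(\psi-Q)+\frac{(\sin^2\psi-\sin^2Q)^2}{2r^2}\Bigr]dr .
\]
For $n=0$, this is the energy contained in $\{r<R\}$.

\begin{thm}[Spacetime bounds]\label{thm:bounds}
Let $n\ge0$ and $R\ge1$, and let $2\le p<\infty$ with $\frac1p+\frac3q=\frac12$. Every solution in $\cE_{0,n}$ satisfies
\begin{align}
 \|\Psi-\Psi_Q\|_{L^p(\R;L^q(\R^3))}^2&\le C_{n,p}\,E_*,\label{eq:strichartz}\\
 \int_\R\|\psi(t)-Q\|_{L^\infty}^2\,dt&\le C_nE_*\log(2+E_*),\label{eq:angle}\\
 \int_\R\Erel(t;R)\,dt&\le C_nE_*\bigl(R+\log(2+E_*)\bigr).\label{eq:led}
\end{align}
\end{thm}

In particular, $\|\Psi(t)-\Psi_Q\|_{L^\infty}\le\eps$ outside a set of times of measure $O(E_*/\eps^2)$. Radial free waves satisfy the analogues of \eqref{eq:angle} and \eqref{eq:led} without a logarithm \cite{KM,Mor}. For \eqref{eq:skyrme}, the logarithm cannot be removed, even in degree zero.

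\begin{thm}[Sharpness]\label{thm:sharp}
Let $n\ge0$, $R\ge1$, and $A>0$. In each of \eqref{eq:strichartz}--\eqref{eq:led}, the supremum of the left-hand side over solutions in $\cE_{0,n}$ with $E_*\le A$ is at least $c$ times the right-hand side evaluated at $E_*=A$. Here $c>0$ depends only on $n$ and $p$.
\end{thm}

\subsection{Discussion of the results}
\begin{rem}[Method and novelty]
From \cite{J} we take the stationary theory, the Cauchy theory, and the simplified form of Li's transform. We do not use its proof of \eqref{eq:jeong}. Our compactness argument has no energy bound at its disposal. It uses only the local smallness of the radiation, and this is why the constants in Theorem~\ref{thm:pointwise} do not depend on $E_*$. The two other main ingredients are a square function estimate for large solutions (Proposition~\ref{prop:square}) and the multiscale construction in Section~\ref{sec:sharp}. The constants obtained by compactness are not effective, and we do not determine their dependence on $n$.
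\end{rem}

\begin{rem}[Related work]
Radiation fields go back to Friedlander \cite{Fr}. Proving soliton resolution by classifying non-radiative solutions is the strategy of Duyckaerts, Kenig, and Merle \cite{DKM13}; see also \cite{KLS,CDKM}. Proposition~\ref{prop:rigidity} is a classification of this kind for solutions that may have infinite energy. For the radial energy-critical wave equation in three dimensions, Shen \cite{Shen} showed that soliton resolution holds at the times when the radiation is weak. That principle is the closest precedent for Theorem~\ref{thm:pointwise}. Our point selection and rescaling follow familiar patterns from elliptic theory \cite{PQS,Simon}, and the use of $r$ as the evolution variable is standard in one-dimensional control theory \cite{Zu}. For explicit large-data spacetime bounds in a defocusing problem, see \cite{Tao}.
\end{rem}

\subsection{Notation}
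The degree $n$ is fixed. Constants in $\les$, $\sim$, and $O(\cdot)$ may depend on $n$. They do not depend on the solution, unless we add the subscript $E$. We write $\rd f=(f_t,f_r)$. The function $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Finally,
\[
 H(r,\psi)=\int_0^\psi h(r,\theta)\,d\theta,\qquad z=H(r,\psi),\qquad z_Q=H(r,Q),
\]
so that $w=z-z_Q$, and we put $v=w/r$ and $p_\pm=w_r\pm w_t$.

\subsection{Outline of the proof}
Section~\ref{sec:transform} collects estimates for the transformed equation. Each of the remaining sections proves one theorem.

\medskip\noindent\emph{1. Uniform soliton resolution.}
If \eqref{eq:pointwise} fails, we rescale around a well-chosen point and obtain a nonzero limit without radiation. Such a limit is stationary. It solves the Skyrme equation, the harmonic map equation, or a linearized equation, and each case is excluded by its behavior at $r=0$.

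\medskip\noindent\emph{2. Spacetime bounds.}
The maximal theorem gives \eqref{eq:strichartz}. There are $O(\log E_*)$ dyadic scales between $1$ and $E_*$, and on each of them $\psi$ can change by $O(\sqrt{E_*})$ in $L^2_t$. A sum-of-squares identity shows that the low-frequency parts of these changes are square summable. This gives one logarithm instead of two.

\medskip\noindent\emph{3. Sharpness.}
The equators $\psi=(j+\frac12)\pi$ are stable for the evolution in the direction of increasing $r$. Thus a short visit to the next equator at one scale is invisible at much larger scales. Repeating this on $K$ scales raises the time average of $\psi$ near the origin to order $K$, while the energy per unit length stays $O(K)$.

\section{The transformed equation}\label{sec:transform}
This section contains the estimates that do not involve the radiation. We first state the results of \cite{J} that we use. The unknown $u$ there is related to ours by $w=r^2(u-u_Q)$.

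\begin{prop}[{\cite[Theorems~1.1 and~1.2, Sections~2 and~3, Appendix~A]{J}}]\label{prop:J}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The stationary solution $Q$ in $\cE_{0,n}$ is unique, and $Q=0$ if $n=0$. If $n\ge1$, then by \cite{MT} we have $Q'>0$, and for some $c_0,c_1>0$,
\begin{align*}
 Q&=c_0r+O(r^3),&Q'&=c_0+O(r^2)&&(r\to0),\\
 n\pi-Q&=(c_1+o(1))r^{-2},&Q'&=(2c_1+o(1))r^{-3}&&(r\to\infty).
\end{align*}
\item For increasing profiles, written as $\log r=x(\theta)$ with $\theta=\psi$, the stationary equation is the Euler--Lagrange equation of
\[
 L=e^x\Bigl(\frac1{2\dot x}+\dot x\sin^2\theta\Bigr)+e^{-x}\Bigl(\frac{\sin^2\theta}{\dot x}+\frac{\dot x\sin^4\theta}2\Bigr).
\]
For $n\ge1$, the Hessian of $L$ in $(x,\dot x)$ is positive definite along $Q$.
\item The map $(\psi,\psi_t)\mapsto(w,w_t)$ is a homeomorphism from $\cE_{0,n}$ onto $\dot H^1_0(0,\infty)\times L^2(0,\infty)$. The Cauchy problem is globally well-posed, smooth data are dense and remain smooth, and $\|\rd w(t)\|_{L^2}\les_E1$. Equation \eqref{eq:skyrme} becomes
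\begin{equation}\label{eq:z}
 z_{rr}-z_{tt}=M(r,z)\coloneqq H_{rr}(r,\psi)+\frac{\sin2\psi}h\Bigl(1+\frac{\sin^2\psi}{r^2}\Bigr),
\end{equation}
or $w_{rr}-w_{tt}=N(r,w)\coloneqq M(r,z_Q+w)-M(r,z_Q)$. Moreover,
\begin{gather}
 r^2N_w=r^2M_z=2-(3+r^4h^{-4})\sin^2\psi,\label{eq:Mz}\\
 E_*=\int_0^\infty\Bigl[\frac12|\rd w|^2+\int_0^wN(r,y)\,dy\Bigr]dr .\label{eq:Estar}
\end{gather}
\end{enumerate}
\end{prop}

The positivity in (b) is shown in the proof of \cite[Lemma~2.2]{J}, and \eqref{eq:Estar} is \cite[Lemma~3.4]{J} expanded at $u_Q$.

On a set of bounded energy in $\cE_{0,n}$, the bounds $|H(0,\psi)|\les_E\sqrt r$ and $|\psi-n\pi|\les_E r^{-1/2}$ are uniform. The direct method therefore gives a minimizer of $E$, which is $(Q,0)$ by (a). Together with \eqref{eq:Mz}, \eqref{eq:Estar}, and Hardy's inequality, this shows that
\begin{equation}\label{eq:kinetic}
 \tfrac12\|w_t(t)\|_{L^2}^2\le E_*\les\|\rd w(t)\|_{L^2}^2 .
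\end{equation}

\begin{lem}[Nonlinear estimates]\label{lem:N}
We have
\begin{gather}
 |\psi-Q|\le|v|,\qquad|\psi-Q|\les1+|w|,\qquad|\sin^2\psi-\sin^2Q|\le\sqrt2|w|,\label{eq:N0}\\
 |N_w|\le2r^{-2},\qquad|r^2N_w-2|\le4\sin^2\psi,\label{eq:N1}\\
 |N_r|\les r^{-3}|w|\quad\text{if }|w|\le1+r,\label{eq:N2}\\
 |rN-\sin2v|\les r^{-2}|v|\quad\text{if }r\ge1.\label{eq:N3}
\end{gather}
The case $n=0$ gives the same estimates for $M(r,z)$.
\end{lem}
\begin{proof}
The bounds \eqref{eq:N0} follow from $h\ge\max(r,\sqrt2|\sin\psi|)$, and \eqref{eq:N1} follows from \eqref{eq:Mz}. At fixed $w$,
\[
 h\,\rd_r\psi=h(r,Q)Q'-\int_Q^\psi\frac r{h}\,d\theta .
\]
Hence $|r\rd_r\psi|\les1$ if $|w|\le1+r$. Applying $\rd_\psi$ or $r\rd_r$ to the right-hand side of \eqref{eq:Mz} gives a bounded function. So $|N_{wr}|\les r^{-3}$, and \eqref{eq:N2} follows from $N(r,0)=0$. For $r\ge1$ we have $\psi-Q=v+O(r^{-2}|v|)$ and
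\[
 rN=\int_Q^\psi\bigl(2\cos2\theta+O(r^{-2})\bigr)d\theta .
\]
Since $Q=n\pi+O(r^{-2})$, this proves \eqref{eq:N3}.
\end{proof}

The next lemma is the linearization of the uniqueness argument in \cite{J}.

\begin{lem}[Nondegeneracy]\label{lem:nondeg}
Let $V=N_w(r,0)$ or $V=2r^{-2}$. If $W''=VW$ and $|W|\les1+r$ on $(0,\infty)$, then $W=0$.
\end{lem}
\begin{proof}
For $V=2r^{-2}$ the solutions are spanned by $r^2$ and $r^{-1}$. So let $V=N_w(r,0)$ with $n\ge1$. Then $V-2r^{-2}=O((1+r)^{-6})$. Standard ODE asymptotics and the assumed bound give $|W|+r|W'|\les\min(r^2,r^{-1})$. Put $\xi=W/(rh(r,Q)Q')$. The stationary equation gives $|rQ''|\les Q'$, so $\xi$ and $r\xi_r$ are bounded.

Locally, $W$ is the derivative of a family of stationary solutions, and $-\xi$ is the corresponding variation of $x(\theta)$. Thus $\xi$ solves the Jacobi equation of $L$, and
\[
 \frac d{d\theta}\bigl[\xi(L_{x\dot x}\xi+L_{\dot x\dot x}\dot\xi)\bigr]=L_{xx}\xi^2+2L_{x\dot x}\xi\dot\xi+L_{\dot x\dot x}\dot\xi^2 .
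\]
Here $\dot\xi=r\xi_r\dot x$ and $1/\dot x=rQ'$. By Proposition~\ref{prop:J}(a), $|L_{x\dot x}|+|\dot xL_{\dot x\dot x}|\les\min(r^3,r^{-3})$. The bracket therefore vanishes at both ends, and $\xi=0$ by Proposition~\ref{prop:J}(b).
\end{proof}

\begin{lem}[Interior energy]\label{lem:interior}
There is $C_0\ge1$ such that, for $R\ge1$ and $t_0\in\R$,
\begin{equation}\label{eq:interior}
 \int_0^R|\rd z(t_0,r)|^2dr\les R+\int_{|t-t_0|\le C_0R}|\rd z(t,R)|^2dt .
\end{equation}
This holds for all $C^1$ solutions of \eqref{eq:z} with $|z|+r|\rd z|=O(r^2)$ at the origin, and for all solutions in $\cE_{0,n}$. Since $z_Q'$ is bounded, we may replace $z$ by $w$.
\end{lem}
\begin{proof}
The second class is reached from the first by smooth approximation; the traces on $r=R$ converge by integration along characteristics. Set
\[
 U(r,z)=\int_0^zM=\sin^2\psi+\frac{\sin^4\psi}{2r^2}+P,\qquad P(r,\psi)=\int_0^\psi hH_{rr}\,d\theta\ge0 .
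\]
At fixed $z$ we have $\rd_r\psi=-H_r/h$, and so
\[
 U+rU_r=\sin^2\psi-\frac{\sin^4\psi}{2r^2}+P+rP_r-rH_rH_{rr}-rH_r\frac{\sin2\psi}h\Bigl(1+\frac{\sin^2\psi}{r^2}\Bigr).
\]
Let a bar denote the mean in the angle. Put $\ell=\log(2+1/r)$, and write $\approx$ for equality up to $O(\ell(1+|\psi|))$. We have $\bar h\sim1+r$ and $\overline{h^{-1}}\les\ell/(1+r)$, as well as $h_r=r/h$ and $|h_{rr}|+|rh_{rrr}|\les1/h$. Hence the last term above is $\approx0$. Replacing periodic integrands by their means gives
\[
 P\approx\tfrac12\bar h\bar h''\psi^2\approx\tfrac12V_0z^2,\qquad
 rP_r-rH_rH_{rr}\approx\tfrac r2(\bar h\bar h'''-\bar h'\bar h'')\psi^2\le0,
\]
where $V_0=\bar h''/\bar h$. Now $r^2h_{rr}=2r^2\sin^2\psi/h^3\le h/4$, with equality only if $r^2=2\sin^2\psi$. Also $r^2V_0\to0$ at both ends. Therefore $\sup r^2V_0<1/4$.

We use Hardy's inequality $\int_0^Rz^2/r^2\le4\int_0^Rz_r^2$ and the bound $\ell|\psi|\le\eps z^2/r^2+C_\eps\ell^2$. With $e(t)=\int_0^R(\frac12|\rd z|^2+U)dr$, they give
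\[
 \int_0^R\bigl(\tfrac12|\rd z|^2-U-rU_r\bigr)dr\ge c\,e(t)-CR .
\]
The energy and virial identities read $e'(t)=(z_tz_r)(t,R)$ and
\[
 \frac d{dt}\int_0^Rrz_tz_r\,dr=R\bigl(\tfrac12|\rd z|^2-U\bigr)(t,R)-\int_0^R\bigl(\tfrac12|\rd z|^2-U-rU_r\bigr)dr .
\]
Let $\Phi$ be the integral on the right of \eqref{eq:interior}. Then $|e(t)-e(t_0)|\le\Phi$ for $|t-t_0|\le C_0R$. Integrating the virial identity over this interval and using $U\ge0$, we find
\[
 2cC_0R\bigl(e(t_0)-\Phi\bigr)\le2CC_0R^2+R\Phi+2R\bigl(e(t_0)+\Phi\bigr).
\]
It remains to take $C_0\ge2/c$.
\end{proof}

\section{Uniform soliton resolution}\label{sec:pointwise}
Here we prove Theorem~\ref{thm:pointwise}. We first show that limits of solutions with weak radiation are stationary, and then apply this twice. We shall use the following consequence of the definition of $\mu$:
\begin{equation}\label{eq:mu}
 \mu(t',r')\le\frac{r+r'+|t-t'|}{r'}\,\mu(t,r).
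\end{equation}

\subsection{Radiation}
Write $N[t,r]=N(r,w(t,r))$. Since $|w|\les_E\sqrt r$, the functions
\[
 T_\pm(t,r)\coloneqq\int_r^\infty N[t\pm r\mp\rho,\rho]\,d\rho
\]
are continuous and $O_E(r^{-1/2})$.

\begin{lem}\label{lem:radiation}
There are functions $G_\pm$ with $\|G_\pm\|_{L^2}^2\le8E_*$ such that
\begin{equation}\label{eq:transport}
 p_\pm(t,r)=G_\pm(t\pm r)-T_\pm(t,r).
\end{equation}
\end{lem}
\begin{proof}
The equation reads $(\rd_r\mp\rd_t)p_\pm=N$, which gives \eqref{eq:transport}. Restrict \eqref{eq:transport} to $|t\pm r|<A$ and let $t\to\mp\infty$. This bounds $\|G_\pm\|_{L^2(-A,A)}$ uniformly in $A$, so $G_\pm\in L^2$. Since $2w_t=p_+-p_-$, it follows that $\|G_\pm\|_{L^2(-A,A)}=2\lim_{t\to\mp\infty}\|w_t(t)\|_{L^2(|t\pm r|<A)}$. Now apply \eqref{eq:kinetic}.
\end{proof}

\begin{lem}\label{lem:cone}
Suppose that $|w|\le\min(ar,1+r)$ on $\Gamma(t_0,R)\coloneqq\{r\ge R,\ |t-t_0|\le2r\}$. Then for $r\ge R$ and $\tau,\tau'\in[t_0-R,t_0+R]$,
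\begin{align}
 |T_\pm(\tau\mp r,r)-T_\pm(\tau'\mp r,r)|&\les a(R/r)^{1/2},\label{eq:cone1}\\
 |T_\pm(t_0,R)|&\les a+\mu(t_0,R).\label{eq:cone2}
\end{align}
\end{lem}
\begin{proof}
We may take $t_0=0$, the upper sign, and $\tau'=\tau+2k$ with $0\le k\le R$. Let
\[
 \Delta(\rho)=w(\tau-\rho+k,\rho+k)-w(\tau-\rho,\rho)=\int_0^kp_+(\tau-\rho+\sigma,\rho+\sigma)\,d\sigma .
\]
Then $|\Delta(R)|\le3aR$. Since $|N|\le2a/r$ on $\Gamma$, we have $|\Delta'(\rho)|\le2aR/\rho$. By \eqref{eq:N1} and \eqref{eq:N2},
\[
 \bigl|N[\tau'-(\rho+k),\rho+k]-N[\tau-\rho,\rho]\bigr|\les aR\rho^{-2}\bigl(1+\log(\rho/R)\bigr).
\]
Integrate over $\rho>r$. The part of $T_+(\tau'-r,r)$ left out is an integral over $[r,r+k]$, which is $O(aR/r)$. This proves \eqref{eq:cone1}.

Next take $\tau=-R$ and $k=R$, and insert \eqref{eq:transport} into the integral for $\Delta(R)$. On that segment $T_+=T_+(0,R)+O(a)$, by \eqref{eq:cone1} and $|N|\le2a/r$. Hence $\Delta(R)=\frac12\int_{-R}^RG_+-RT_+(0,R)+O(aR)$, which gives \eqref{eq:cone2}.
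\end{proof}

\subsection{Rigidity}
Comparison with $Cr^\gamma+\eta r^{3/2}$, $\eta\downarrow0$, gives the following implication for large $r$ and $0\le\gamma\le1$:
\begin{equation}\label{eq:barrier}
 y''=qy+O(r^{\gamma-2}),\quad q\ge r^{-2},\quad y=O(r)\qquad\Longrightarrow\qquad y=O(r^\gamma).
\end{equation}

\begin{prop}[Rigidity]\label{prop:rigidity}
Let $w_j$ be solutions of degree $n$. Let $t_j\in\R$, $a_j,R_j>0$, and $\Lambda_j\to\infty$. Assume that $\mu_j(t_j,R_j)=o(a_j)$ and
\[
 |w_j|\le\min(a_jr,1+r)\qquad\text{for }r\ge R_j,\ |t-t_j|\le\Lambda_jr .
\]
Assume also that $\cN_j(r,W)=a_j^{-1}R_jN(R_jr,a_jR_jW)$ converges locally uniformly to a smooth function $\cN$ with
\begin{equation}\label{eq:calN}
 |r^2\cN_W-2|\le Cr^{-4}+\frac{W^2}{16r^2}.
\end{equation}
Then a subsequence of $W_j(t,r)=(a_jR_j)^{-1}w_j(t_j+R_jt,R_jr)$ converges locally uniformly on $\R\times(0,\infty)$ to a time-independent solution of $W''=\cN(r,W)$.
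\end{prop}
\begin{proof}
\underline{Step 1}: Compactness.
The rescaled radiation fields $g_{j,\pm}=a_j^{-1}G_{j,\pm}(t_j+R_j\,\cdot)$ tend to zero in $L^1_{\rm loc}$. So the free waves
\[
 W_j^0=\frac12\int_0^{t+r}g_{j,+}-\frac12\int_0^{t-r}g_{j,-}
\]
tend to zero locally uniformly. The derivatives $(\rd_r\pm\rd_t)(W_j-W_j^0)$ are the rescalings of $-T_{j,\pm}/a_j$. By \eqref{eq:cone2} and \eqref{eq:mu}, they are bounded by $C+o(1)$ on compact subsets of $\{r\ge1\}$. Since $|\cN_j|\le2|W|/r^2$, Gronwall's inequality in the direction of decreasing $r$ bounds them on compact subsets of $\{r>0\}$.

A subsequence therefore converges to a locally Lipschitz solution of $W_{rr}-W_{tt}=\cN(r,W)$. It satisfies $|W|\le r$ and $|\rd W|\les1$ for $r\ge1$. Also $\cN(r,0)=0$ and $|\cN_W|\le2r^{-2}$.

Fix $0<k\le1$, and set $X=W(t+k,r)-W(t,r)$ and $b(r)=\sup_t|X|$. Then $b\les k$ for $r\ge1$, and $X_{rr}-X_{tt}=qX$ with $|q|\le2r^{-2}$. By \eqref{eq:cone1}, $|\rd X|\les r^{-1/2}$. We can thus integrate along characteristics from infinity, and obtain
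\begin{equation}\label{eq:dX}
 |X_r\pm X_t|\le2\int_r^\infty b(\rho)\rho^{-2}d\rho\qquad\text{for }r\ge1 .
\end{equation}

\step2 Decay.
Put $g=(q-2r^{-2})X$ and $Z=X_r+X/r$. Then
\begin{equation}\label{eq:Z}
 Z_r-Z/r=X_{tt}+g,\qquad Z_{rr}-Z_{tt}=g_r+g/r .
\end{equation}
A free one-dimensional wave that tends to zero uniformly as $r\to\infty$ vanishes. Hence
\[
 Z(t,r)=-\frac12\int_\R g(s,r+|s-t|)\,ds+\frac12\iint_{\rho>r+|s-t|}\frac{g(s,\rho)}\rho\,d\rho\,ds,
\]
and in particular
\begin{equation}\label{eq:rX}
 r^{-1}|(rX)_r|=|Z|\le2\int_r^\infty\sup_t|g|\,d\rho .
\end{equation}
By \eqref{eq:calN}, there is $r_0\ge1$ such that $|r^2\cN_W-2|\le\frac18$ for $r\ge r_0$ and $|W|\le r$. For $\eta>0$, let $\Xi=\sup_{r\ge r_0}b(r)/(r^{-1/2}+\eta)$, which is finite. Integrating \eqref{eq:rX} gives
\[
 b(r)\le r_0b(r_0)/r+\tfrac12\Xi\,(r^{-1/2}+\eta).
\]
So $\Xi\les k$ uniformly in $\eta$. Thus $b\les kr^{-1/2}$, and $|\rd X|\les kr^{-3/2}$ by \eqref{eq:dX}. Letting $k\to0$, we get $|\rd W_t|\les r^{-3/2}$. Then \eqref{eq:barrier} gives $|W|\les r^{1/2}$, uniformly in $t$.

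\step3 Vanishing of $X$.
Now \eqref{eq:calN} yields $g=O(r^{-7/2})$. By \eqref{eq:rX}, $Z=O(r^{-5/2})$ and $rX=c(t)+O(r^{-1/2})$ with $c$ bounded. Multiply the first identity in \eqref{eq:Z} by $r$, average it over $[R,2R]$, and let $R\to\infty$. This gives $c''=0$, so $c$ is constant. The sums $\sum_{i=0}^{l}X(t+ik,r)$ telescope and are bounded in $l$. Hence $c=0$ and $b\les r^{-3/2}$.

By \eqref{eq:dX}, $b(r)\le2\int_r^\infty(\rho-r)\rho^{-2}b(\rho)\,d\rho$. It follows that $\sup_{r\ge1}r^{3/2}b\le\frac8{15}\sup_{r\ge1}r^{3/2}b$. So $X=0$ for $r\ge1$, and then for $r>0$ by Gronwall's inequality.
\end{proof}

\subsection{Proof of uniform soliton resolution}
We first exclude large deviations from $Q$.

\begin{lem}\label{lem:small}
For every $\eps\in(0,\frac1{24}]$ there is $\delta>0$ such that, for all solutions in $\cE_{0,n}$, the bound $\mu(t,1+r)\le\delta$ implies $|w(t,r)|<\eps(1+r)$.
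\end{lem}
\begin{proof}
Otherwise there are solutions $w_j$ and points $(t_j,r_j)$ with $\mu_j(t_j,1+r_j)\le j^{-2}$ and $|w_j(t_j,r_j)|\ge\eps(1+r_j)$. If $|w_j(t,r)|\ge\eps(1+r)$ at some point with $r\ge2(1+r_j)$ and $|t-t_j|\le jr$, we move $(t_j,r_j)$ to that point and repeat. The process stops because $|w_j|\le C_j\sqrt r$. The total displacement in time is at most $2j$ times the final radius. So the final points satisfy $\mu_j(t_j,1+r_j)\to0$, by \eqref{eq:mu}. We translate them to $t_j=0$.

Apply Proposition~\ref{prop:rigidity} with $R_j=2(1+r_j)$ and $a_j=a=2\eps$. We may assume that $R_j\to R_*\in[2,\infty]$. By Lemma~\ref{lem:N}, the limit $\cN$ is a rescaling of $N$ if $R_*<\infty$, and equals $\sin(2aW/r)/(ar)$ if $R_*=\infty$. It satisfies \eqref{eq:calN} since $8a^2<\frac1{16}$. The limit $W$ is bounded at infinity by \eqref{eq:barrier}, and so $W'=O(1/r)$ there.

On intervals $|t|\le CR_j$ we have $|T_{j,\pm}(t,R_j)|\les1$ by \eqref{eq:cone2}. The second term in $\Theta$ ensures that $\|G_{j,\pm}\|_{L^2}=o(R_j)$ on such intervals. Lemma~\ref{lem:interior} gives
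\begin{equation}\label{eq:core}
 \int_0^{R_j}|\rd w_j(t,r)|^2dr\le CR_j+o(R_j^2)\qquad\text{for }|t|\le2R_j .
\end{equation}

Suppose that $R_*<\infty$. Then \eqref{eq:core} gives $|w_j(0,r)|\les\sqrt r$ for $r\le R_j$, so $r_j$ stays away from zero and $W\ne0$. It also gives $W\in\dot H^1_0(0,\infty)$. By Proposition~\ref{prop:J}(c), we have found a second stationary solution in $\cE_{0,n}$. This is impossible.

Suppose that $R_*=\infty$. Then $|W(\frac12)|\ge\frac14$. By \eqref{eq:core}, $|w_j|\le o(R_j)\sqrt r$. So \eqref{eq:N3} gives
\[
 |T_{j,+}(t,r)|\le C+\log(R_j/r)+o(R_j)r^{-3/2}\qquad\text{for }1\le r\le R_j,\ |t|\le R_j .
\]
Integrate \eqref{eq:transport} along the segment from $(1-r,1)$ to $(0,r)$ and pass to the limit. We obtain $|W|\les r(1+|\log r|)$ for $r\le1$.

On the other hand, $\theta=aW/r$ solves $\theta_{ss}+\theta_s=\sin2\theta$ in $s=\log r$, and $(\theta,\theta_s)\to0$ as $s\to\infty$. Thus $F=\frac12\theta_s^2-\sin^2\theta$ equals $\int_s^\infty\theta_s^2>0$, and $F_s\le-2F$. Hence $|\theta_s|\gtrsim1/r$, and so $|\theta|\gtrsim1/r$, as $r\to0$. This contradicts the bound on $W$.
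\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
It is enough to estimate $|w|/r$. Indeed, after decreasing $\delta$, that estimate, \eqref{eq:mu}, and Lemma~\ref{lem:small} verify the hypothesis of Lemma~\ref{lem:cone} on $\Gamma(t,r)$ with $a=C\mu(t,r)$. Then \eqref{eq:cone2} bounds the other terms.

Suppose that the estimate fails. After time translations, there are solutions $w_j$ and radii $\eta_j$ such that
\[
 \mu_j(0,1+\eta_j)\le j^{-2},\qquad|w_j(0,\eta_j)|>j^2\eta_j\nu_j,\qquad\nu_j\coloneqq\mu_j(0,\eta_j).
\]
Set
\[
 d_j(t,r)=r+\eta_j+\frac{|t|}j,\qquad S_j=\sup_{t,r}\frac{\min(|w_j|,1+r)}{d_j}<\infty .
\]
Lemma~\ref{lem:small} gives $|w_j(0,\eta_j)|\le1+\eta_j$ for large $j$, so $S_j>j^2\nu_j/2$. Choose $(t_j,r_j)$ at which the quotient is at least $S_j/2$, and put $A_j=S_jd_j(t_j,r_j)$. Then $A_j\le2\min(|w_j(t_j,r_j)|,1+r_j)$. By \eqref{eq:mu},
\[
 \mu_j(t_j,r_j)\le\frac{2A_j}{jr_j},\qquad\mu_j(t_j,1+r_j)\le\frac2{j^2}+\frac{2A_j}{j(1+r_j)}\le\frac6j .
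\]
Let $\Omega_j=\{r\ge j^{-1/4}r_j,\ |t-t_j|\le j^{1/4}r\}$. On $\Omega_j$ we have $\mu_j(t,1+r)\les j^{-3/4}$. So Lemma~\ref{lem:small} gives $\sup_{\Omega_j}|w_j|/(1+r)\to0$. In particular $A_j=o(1+r_j)$, and
\[
 |w_j|\le S_jd_j\le A_j(1+2r/r_j)\qquad\text{on }\Omega_j .
\]

Apply Proposition~\ref{prop:rigidity} with $R_j=r_j$ and $a_j=3A_j/r_j$. We may assume that $r_j\to r_*\in[0,\infty]$. Since $A_j=o(1+r_j)$, Lemma~\ref{lem:N} shows that $\cN=V(r)W$. Here $V=r_*^2N_w(r_*r,0)$ if $0<r_*<\infty$, and $V=2r^{-2}$ otherwise. The limit solves $W''=VW$, with $|W|\le(1+2r)/3$ and $|W(1)|\ge\frac16$. This contradicts Lemma~\ref{lem:nondeg}.
\end{proof}

\section{Spacetime bounds}\label{sec:bounds}
We turn to Theorem~\ref{thm:bounds}. In this section $\|\cdot\|$ is the norm of $L^2(\R,dt)$. Let
\[
 m(t)=\sup_{r>0}\mu(t,r),\qquad B=\{t:m(t)>\delta\},
\]
with $\delta$ from Theorem~\ref{thm:pointwise}. The Hardy--Littlewood maximal theorem gives $\|m\|^2+|B|\les E_*$. For $t\notin B$ we have $|v(t,r)|\les m(t)$ for all $r$. At every point,
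\begin{equation}\label{eq:minv}
 |\Psi-\Psi_Q|\le\min(2,|v|)\les\mu(t,r)\les\min\bigl(m(t),(E_*/r)^{1/2}\bigr).
\end{equation}
Integrating in space gives $\|\Psi(t)-\Psi_Q\|_{L^q}^p\les_pE_*^{3p/q}m(t)^2$. This proves \eqref{eq:strichartz}.

The other two estimates require control of $v$ where it is large.

\subsection{Estimates on timelike lines}
Define
\[
 Y(r)=\|p_+(r)\|+\|p_-(r)\|+\|v(r)\|,\qquad D(r)=\|rv_t(r)\|+\|rv_r(r)\|.
\]
If $R_1=C(1+E_*)$ with $C$ large, then \eqref{eq:pointwise} holds for all $t$ and all $r\ge R_1$. Hence
\begin{equation}\label{eq:far}
 \sup_{r\ge R_1}Y(r)+\bigl\|\sup_{r\ge R_1}|v|\bigr\|\les\sqrt{E_*}.
\end{equation}
Since $|N|\le2|v|/r$, Gronwall's inequality in $r$ shows that $Y$ is finite everywhere, and that $Y(r)\sim Y(r')$ when $r\sim r'$. In particular, $Y_*\coloneqq\sup_{r\ge1}Y(r)<\infty$.

\begin{lem}\label{lem:lines}
For $r,R\ge1$,
\begin{align}
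 D(r)&\les\sqrt{E_*}+Y_*/r,\label{eq:D}\\
 \int_0^RY(\rho)^2d\rho&\les R\bigl(E_*+Y(R)^2\bigr).\label{eq:Yint}
\end{align}
\end{lem}
\begin{proof}
By \eqref{eq:N3} and \eqref{eq:minv}, $\|N[\cdot,r]\|\les\sqrt{E_*}/r+Y_*/r^3$ for $r\ge1$. We have
\[
 w(t,r)=w(t\mp(r-1),1)+\int_1^rp_\pm(t\mp(r-\rho),\rho)\,d\rho .
\]
By \eqref{eq:transport}, the integrand differs from $p_\pm(t\mp2(r-\rho),r)$ by at most $\int_\rho^r\|N\|$ in norm. Since $r(v_r\pm v_t)=p_\pm-v$, we obtain
\[
 D(r)\les\sqrt{E_*}+\frac{Y_*}r+\max_\pm\sup_{|k|\le2r}\|p_\pm(\cdot+k,r)-p_\pm(\cdot,r)\| .
\]
In the last term we use \eqref{eq:transport} and split $T_\pm$ at $\rho=\Lambda r$, where $\Lambda\ge2$. For $\rho>\Lambda r$, the difference of the integrands has norm at most $2|k|\rho^{-2}\|w_t(\rho)\|$. The last term is therefore bounded by
\[
 C\sqrt{E_*}\log\Lambda+CY_*r^{-2}+4\Lambda^{-1}\sup_{\rho\ge r}D(\rho).
\]
Take the supremum over all larger radii and fix $\Lambda$ large. This gives \eqref{eq:D}.

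For $t\notin B$ we have $\int_0^Rv^2\les Rm(t)^2$. For $t\in B$ we use Hardy's inequality and Lemma~\ref{lem:interior}. Integrating in $t$, we find that $\int_0^R\|v\|^2\les R(E_*+Y(R)^2)$. Finally,
\[
 \|p_\pm(r)\|\le Y(R)+2\int_r^R\|v(\rho)\|\frac{d\rho}\rho,
\]
so another application of Hardy's inequality proves \eqref{eq:Yint}.
\end{proof}

\subsection{A square function estimate}
For a function $\varphi$ of $x>0$, write
\[
 \sL\varphi=x^2\varphi''+2x\varphi'+x^2\varphi,\qquad\sd(x)=|x\varphi'|^2+|x\varphi|^2 .
\]
We note that $(x\varphi)''+x\varphi=\sL\varphi/x$, and that $\sd\sim|(x\varphi)'|^2+|x\varphi|^2$ for $x\ge1$. In the next lemma, the constant $4$ in front of $|\varphi|^2$ is the square of the Lipschitz constant in \eqref{eq:N1}.

\begin{lem}\label{lem:ode}
There are $c,C>0$ such that, for $X\ge2$, $0<x_0<x_2\le X$, and $\varphi\in H^2(x_0,x_2)$,
\begin{align*}
 c\int_{x_0}^{x_2}\sd\,\frac{dx}x&\le\int_{x_0}^{x_2}\Bigl[x^2\bigl(|\sL\varphi|^2-4|\varphi|^2\bigr)+4\bigl(|x\varphi'|^2-|x\varphi|^2\bigr)\Bigr]\frac{dx}x\\
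 &\quad+C(\log X)\bigl(\sd(x_0)+\sd(x_2)\bigr).
\end{align*}
\end{lem}
\begin{proof}
We may take $\varphi$ real. Let $\mathcal Q(\varphi)$ be the integral of the square bracket, and let $\mathcal P(\varphi)=\int(x^2|\sL\varphi|^2+\sd)\frac{dx}x$.

\step1 The half-line.
Suppose that $\varphi$ is defined on $(0,\infty)$, constant near zero, and zero near infinity. Put $f=\sL\varphi$ and $y=x\varphi'$, so that $xy'=f-y-x^2\varphi$. With
\[
 \Pi=(6x^2+2x^4)\varphi^2+4x^2\varphi y+2x^2y^2,
\]
expansion of both sides verifies that
\[
 x^2f^2-8x^2\varphi^2+4y^2+x\Pi'=x^2(f+2\varphi+2y)^2+4(y+x^2\varphi)^2 .
\]
Setting $\sL_1=\sL+2+2x\rd_x$, we deduce
\[
 \mathcal Q(\varphi)=\int_0^\infty|\sL_1\varphi|^2x\,dx+4\int_0^\infty\bigl(|\varphi'|^2+(x^2-2)\varphi^2\bigr)x\,dx .
\]
The last integral is the quadratic form of the planar harmonic oscillator minus its lowest eigenvalue. Write $\varphi=\beta\gamma+\varphi^\perp$, where $\gamma=e^{-x^2/2}$ and $\varphi^\perp\perp\gamma$ in $L^2(x\,dx)$. The spectral gap gives $\|\varphi^\perp\|_{H^1(x\,dx)}^2\les\mathcal Q$. Since $\sL_1\gamma\not\equiv0$, pairing $\sL_1\varphi$ with a fixed test function gives $\beta^2\les\mathcal Q$. Hence $\int\sd\frac{dx}x\les\mathcal Q$, and so $\mathcal P\les\mathcal Q$.

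\step2 Boundary terms.
Given Cauchy data at a point $\bar x\le X$, there is a function on $(0,\bar x]$ with these data that is constant near zero and has $\mathcal P\les\sd(\bar x)\log X$. For $\bar x\le1$, take $\varphi(\bar x)+\bar x\varphi'(\bar x)\zeta(x/\bar x)$, where $\zeta$ is smooth, vanishes near zero, and has $\zeta(1)=0$ and $\zeta'(1)=1$. For $\bar x>1$, first solve $\sL\varphi=0$ on $[1,\bar x]$, where $\sd\sim\sd(\bar x)$.

Use this construction at $x_0$ to extend $\varphi$ to $(0,x_2]$. Let $\varphi_1$ be the function constructed at $x_2$. Step~1 applies to $\varphi-\varphi_1$ extended by zero. Since $|\mathcal Q|\les\mathcal P$, the Cauchy--Schwarz inequality gives $\mathcal Q(\varphi)\ge c\mathcal P(\varphi)-C\mathcal P(\varphi_1)$ on $(0,x_2]$. The interval $(0,x_0)$ contributes $O(\sd(x_0)\log X)$.
\end{proof}

Let $\hat v(\omega,r)$ be the unitary Fourier transform of $v$ in time.

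\begin{prop}\label{prop:square}
For $1\le R_0<R_1$,
\[
 \int_{R_0}^{R_1}\int_{|\omega|r\le2}\bigl(|r\hat v_r|^2+|\omega r\hat v|^2\bigr)d\omega\,\frac{dr}r\les\mathcal B\coloneqq E_*+\frac{Y_*^2}{R_0^2}.
\]
\end{prop}
\begin{proof}
We have $r^2(v_{rr}-v_{tt})+2rv_r=f$, where $f=rN(r,rv)$. At fixed $r$, $f$ is a $2$-Lipschitz function of $v$ that vanishes at zero. For fixed $\omega$, put $x=|\omega|r$, $x_0=|\omega|R_0$, $x_1=|\omega|R_1$, and $\varphi(x)=\hat v(\omega,r)$. Then $\sL\varphi=\hat f$, and
\begin{equation}\label{eq:null}
 |x\varphi'|^2-|x\varphi|^2=\operatorname{Re}\bigl(\hat f\,x\bar\varphi'\bigr)-\tfrac12x\sd' .
\end{equation}
Write $\langle g\rangle=\int_\R\int_{x_0}^{x_1}g\frac{dx}x\,d\omega$. Let $X\ge2$ be a large constant, and let the subscripts $\le$ and $>$ restrict the integral to $x\le X$ and $x>X$. The quantities
\[
 \mathcal I=\langle\sd\rangle_\le,\qquad\mathcal S=\langle x|\varphi|^2\rangle,\qquad\mathcal K=\mathcal B+\mathcal S/X
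\]
are finite because $Y_*<\infty$.

\step1 High frequencies.
The difference formula for the $\dot H^{1/2}(\R)$ norm gives $\langle x|\hat f|^2\rangle\le4\mathcal S$. By \eqref{eq:far} and \eqref{eq:D}, the function
\[
 \kappa(\omega)^2=\sd(x_0)+\sd(x_1)+|\varphi(x_1)|^2+\frac1X\int_{x_0}^{x_1}|\hat f|^2dx
\]
therefore satisfies $\int\kappa^2d\omega\les\mathcal K$. By Cauchy--Schwarz, the integral of $|\hat f|/x$ over $[x_0,x_1]\cap[X,\infty)$ is at most $\kappa$. Solving $(x\varphi)''+x\varphi=\hat f/x$ from $x_1$, we get $\sd\les\kappa^2$ on that set. With \eqref{eq:null}, this gives
\begin{equation}\label{eq:high}
 X^2\langle|\varphi|^2\rangle_>+\langle x|\varphi|^2\rangle_>+\bigl|\langle|x\varphi'|^2-|x\varphi|^2\rangle_>\bigr|\les\mathcal K .
\end{equation}
If $x_0<X$, put $x_2=\min(x_1,X)$. Then $\sd(x_2)+x_2|\varphi(x_2)|^2\les\kappa^2$, and integration by parts gives
\[
 \int_{x_0}^{x_2}|\varphi|^2dx\le x_2|\varphi(x_2)|^2+\int_{x_0}^{x_2}\sd\,\frac{dx}x .
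\]
Thus $\mathcal S\les\mathcal I+\mathcal K$.

\step2 Low frequencies.
Integrate \eqref{eq:null} and use \eqref{eq:N3}, \eqref{eq:minv}, and \eqref{eq:D}. This gives
\[
 \langle|x\varphi'|^2-|x\varphi|^2\rangle=\Bigl[\int_\R\sin^2v\,dt\Bigr]_{R_0}^{R_1}+O(\mathcal B)=O(\mathcal B).
\]
By \eqref{eq:high}, $\langle|x\varphi'|^2-|x\varphi|^2\rangle_\le=O(\mathcal K)$.

Next let $v_X$ be the part of $v$ with $|\omega|r\le X$, and split $f(v)=f(v_X)+(f(v)-f(v_X))$. The Lipschitz bound gives $\|r\rd_tf(v_X)\|\le2\|r\rd_tv_X\|$ and $\|f(v)-f(v_X)\|\le2\|v-v_X\|$. Hence
\[
 \langle x^2|\hat f|^2\rangle_\le^{1/2}\le2\langle x^2|\varphi|^2\rangle_\le^{1/2}+2X\langle|\varphi|^2\rangle_>^{1/2},
\]
and so $\langle x^2(|\hat f|^2-4|\varphi|^2)\rangle_\le\les\sqrt{\mathcal I\mathcal K}+\mathcal K$.

Lemma~\ref{lem:ode} now yields $\mathcal I\les\sqrt{\mathcal I\mathcal K}+\mathcal K\log X$. Consequently $\mathcal I+\mathcal S\les(\mathcal B+\mathcal S/X)\log X$. Fixing $X$ large completes the proof.
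\end{proof}

\subsection{Proof of the logarithmic bounds}
\begin{proof}[Proof of \eqref{eq:angle} and \eqref{eq:led}]
Let $K=\log(2+E_*)$, so that $\log R_1\les K$. Write $v=v^\flat+v^\sharp$, where $\hat v^\flat=\chi(|\omega|r)\hat v$. For $1\le R_0<R_1$, Proposition~\ref{prop:square} and \eqref{eq:D} give
\[
 \int_{R_0}^{R_1}\|r\rd_rv^\flat\|^2\frac{dr}r\les\mathcal B,\qquad\|v^\sharp(r)\|^2+\|r\rd_rv^\sharp(r)\|^2\les D(r)^2\les\mathcal B\quad(r\ge R_0).
\]
Integrate $\rd_rv^\flat$ and $\rd_r(v^\sharp)^2$ inward from $R_1$, and apply Cauchy--Schwarz. With \eqref{eq:far}, we obtain
\[
 \bigl\|\sup_{r\ge R_0}|v|\bigr\|\les\sqrt K\bigl(\sqrt{E_*}+Y_*/R_0\bigr).
\]
By \eqref{eq:far}, this also holds for $R_0\ge R_1$.

Given $\rho\ge1$, take $R_0=(1+K)\rho$. The radii between $\rho$ and $R_0$ contribute at most $\int_\rho^{R_0}D\frac{dr}r\les\sqrt{E_*}\log(1+K)+Y_*/\rho$. Since $Y\les D+\|v\|$, it follows that
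\[
 \sup_{r\ge\rho}Y(r)+\bigl\|\sup_{r\ge\rho}|v|\bigr\|\les\sqrt{KE_*}+Y_*/\rho .
\]
By \eqref{eq:Yint} and the comparability of $Y$ at comparable radii, $Y_*\les\sqrt\rho\,(\sqrt{KE_*}+Y_*/\rho)$. Fix $\rho$ large to absorb the last term, and then use the previous estimate with $\rho=1$. We conclude that
\begin{equation}\label{eq:Ystar}
 Y_*^2+\int_0^1Y(r)^2dr+\bigl\|\sup_{r\ge1}|v|\bigr\|^2\les KE_* .
\end{equation}

For $r\le1$, \eqref{eq:N0} gives $|\psi-Q|\les m(t)$ if $t\notin B$, and $|\psi-Q|\les1+\|w_r(t)\|_{L^2(0,1)}$ if $t\in B$. So \eqref{eq:Ystar} proves \eqref{eq:angle}.

Finally, $h\psi_t=w_t=rv_t$ and
\begin{equation}\label{eq:back}
 h(\psi-Q)_r=w_r-\int_Q^\psi\frac rh\,d\theta-\bigl(h(r,\psi)-h(r,Q)\bigr)Q'=rv_r+O\Bigl(\frac{|v|}{1+r^2}\Bigr).
\end{equation}
By \eqref{eq:N0} and \eqref{eq:minv}, the density of $\Erel$ is $O(|r\rd v|^2+v^2/(1+r^2)+m^2)$. Using \eqref{eq:D} and \eqref{eq:Ystar}, we get
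\[
 \int_\R\Erel(t;R)\,dt\les\int_0^1Y^2dr+\int_1^R\Bigl(E_*+\frac{Y_*^2}{r^2}\Bigr)dr+RE_*\les E_*(R+K).\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec:sharp}
It remains to prove Theorem~\ref{thm:sharp}. We construct a time-periodic solution of infinite energy by evolving outward from the axis, and then truncate it. The equators are denoted by $e_j=(j+\frac12)\pi$.

\subsection{Evolution from the axis}
\begin{lem}\label{lem:axis}
Let $\alpha\in C^2(\R)$ with $\|\alpha\|_{C^2}\le P$, where $P\ge1$. There is a unique $C^1$ solution $z=z^\alpha$ of \eqref{eq:z} for which $r^{-4}(z-\alpha(t)r^2)$ is bounded. The value $z(t,r)$ depends only on $\alpha|_{[t-r,t+r]}$. For constant $\alpha$, the solution is stationary and depends continuously on $\alpha$. Moreover,
\begin{align}
 |z-\alpha r^2|+r|\rd(z-\alpha r^2)|&\les\bigl(\|\alpha''\|_\infty+\|\alpha\|_\infty^2\bigr)r^4,\label{eq:axis1}\\
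 |z|/r+|\rd z|&\les\sup_t\,(|z|+|\rd z|)(t,1)+\log r\qquad(r\ge1),\label{eq:axis2}\\
 |rM(r,z)-\sin(2z/r)|&\les P^2/(1+r).\label{eq:axis3}
\end{align}
\end{lem}
\begin{proof}
The equation for $y=z-\alpha r^2$ is
\[
 y(t,r)=\frac12\int_0^r\int_{|s-t|<r-\rho}\bigl[M(\rho,\alpha\rho^2+y)-2\alpha+\alpha''\rho^2\bigr]ds\,d\rho .
\]
By \eqref{eq:N0} and \eqref{eq:N1}, $|r^2M_z-2|\les\min(1,|z|)$. In particular, $|M(r,\alpha r^2)-2\alpha|\les\alpha^2r^2$. Since $|M_z|\le2r^{-2}$, the right-hand side is a contraction with constant $\frac16$ in the norm $\sup r^{-4}|y|$. This gives \eqref{eq:axis1} and the statements preceding it.

For $r\ge1$, \eqref{eq:N3} gives $|M|\le1/r+C|z|/r^4$. Integration along characteristics and Gronwall's inequality prove \eqref{eq:axis2}. Finally, \eqref{eq:axis3} follows from \eqref{eq:N3} for $r\ge1$ and from $|rM|\le2|z|/r$ for $r\le1$.
\end{proof}

Near an equator, stationary wave maps obey the damped pendulum equation. Its equilibrium $\theta=0$ is a sink whose exponents have real part $-\frac12$. The set
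\[
 \mathcal W=\bigl\{(\theta,\theta_s):|\theta|<\tfrac\pi2,\ \tfrac12\theta_s^2+\sin^2\theta\le\tfrac34\bigr\}
\]
is a compact subset of its basin of attraction. Hence there is $\eps_1>0$ such that, on $s\ge0$,
\begin{equation}\label{eq:pendulum}
 |\theta_{ss}+\theta_s+\sin2\theta|\le\eps_1e^{-s/10},\quad(\theta,\theta_s)(0)\in\mathcal W\quad\Longrightarrow\quad|\theta|\les e^{-s/10}.
\end{equation}

\begin{lem}\label{lem:static}
Let $K$ be a large integer and $R_0=K^{10}$. For $0\le j\le K$ there is $\alpha_j\in[0,CK^4]$ such that $z_j=z^{\alpha_j}$ satisfies
\[
 |z_j-e_jr|\les K^{18}+Kr^{9/10},\qquad|z_j'(R_0)-e_j|\le2,\qquad\sup_{r\le1}|z_j|\ge cj-C\log K .
\]
\end{lem}
\begin{proof}
Let $\widetilde Q$ be the Skyrmion of degree $K+1$. Comparison with $(K+1)\pi\min(r,1)$ shows that its energy is $O(K^2)$. Hence $H(r,\widetilde Q)\le r\widetilde Q+H(0,\widetilde Q)\les K\sqrt r$ for $r\le1$, and $H(R_0,\widetilde Q)\ge R_0\widetilde Q(R_0)>e_KR_0$.

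By Proposition~\ref{prop:J}(a), $H(r,\widetilde Q)=z^{\tilde\alpha}$ for some $\tilde\alpha>0$. Evaluating \eqref{eq:axis1} at $r=c\tilde\alpha^{-1/2}$ gives $\tilde\alpha\les K^4$. Since $z^0=0$, there is $\alpha_j\in[0,\tilde\alpha]$ with $z_j(R_0)=e_jR_0$.

Integrating $(rz_j'-z_j)'=rM$ and using \eqref{eq:axis3}, we get $|z_j'(R_0)-e_j|\le1+o(1)$ as $K\to\infty$. So \eqref{eq:pendulum} applies to $\theta=z_j/r-e_j$ with $s=\log(r/R_0)$. This proves the first bound for $r\ge R_0$. For $r\le R_0$ it follows from Lemma~\ref{lem:axis}. The last bound follows from \eqref{eq:axis2} at $r=R_0$, because $|z_j''|\le2|z_j|/r^2$ implies $|z_j'(1)|\les\sup_{r\le1}|z_j|$.
\end{proof}

\subsection{Stability of the equator}
In the next lemma, $W/r$ is the deviation from an equator. No bound is assumed on the derivatives of $W$, or on $W/r$ near the axis.

\begin{lem}\label{lem:equator}
There are $\delta_1,C_1>0$ with the following property. Let $W\in C^1(\R\times[0,\infty))$ be $1$-periodic in $t$, with $W(t,0)=0$ and
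\[
 |r(W_{rr}-W_{tt})+\sin(2W/r)|\le\delta_1r^{-1/10}.
\]
If $|W|\le\delta_1$ on the triangle $\{r\le t\le1-r\}$, then $|W|\le C_1(1+r)^{9/10}$ everywhere.
\end{lem}
\begin{proof}
\underline{Step 1}: Bounded radii.
The region $\Omega=\{r>\operatorname{dist}(t,\mathbb Z)\}$ has a characteristic boundary, on which $|W|\le\delta_1$. The free wave with the same boundary values is
\[
 W^0=2\beta r+F_+(t+r)+F_-(t-r),\qquad\beta=W(\tfrac12,\tfrac12).
\]
Here $F_\pm$ are $1$-periodic and $F_\pm(\pm x)=W(\pm\frac x2,\frac x2)-\beta x$ for $0\le x\le1$. Thus $\beta$ and $F_\pm$ are $O(\delta_1)$.

Put $y=(W-W^0)\mathbf1_\Omega$ and $\theta=y/r$. The function $y$ is locally Lipschitz. Extension by zero across characteristics creates no boundary term, so
\[
 r(y_{rr}-y_{tt})=-\sin2\theta+g,\qquad|g|\les\bigl(\delta_1r^{-1/10}+\min(1,|W^0|/r)\bigr)\mathbf1_\Omega .
\]
At radius $r$, the set $\Omega$ has measure at most $2r$ per period. Hence $\|g(r)\|_{L^2(0,1)}\le C_R\delta_1^{1/10}r^{2/5}$ for $r\le R$. Consider
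\[
 \mathcal F(r)=\int_0^1\Bigl[\frac12\bigl(y_t^2+y_r^2+\theta^2\bigr)+\sin^2\theta\Bigr]dt,
\]
which is $O(r)$ as $r\to0$. Since $r\theta_r=y_r-\theta$,
\[
 r\mathcal F'=\int_0^1\bigl[\theta y_r-\theta^2-\theta\sin2\theta+gy_r\bigr]dt\le\tfrac34\mathcal F+\|g\|_{L^2}\sqrt{2\mathcal F}.
\]
Here we used $-\theta\sin2\theta\le\frac23\theta^2$ and $\theta y_r\le\frac38y_r^2+\frac23\theta^2$. It follows that $(r^{-3/8}\sqrt{\mathcal F})'\le r^{-11/8}\|g\|_{L^2}$. As $\frac25>\frac38$, we may integrate from zero and obtain
\begin{equation}\label{eq:F}
 \mathcal F(r)\le C_R\delta_1^{1/5}\qquad\text{for }r\le R .
\end{equation}

\step2 Large radii.
Let $\delta_1\le1$. For $r\ge1$ we have $|y_{rr}-y_{tt}|\le2/r$. Starting from \eqref{eq:F} with $R=1$, we get $\|y_t(r)\|_{L^2(0,1)}\les1+\log r$. So the oscillation of $W(\cdot,r)$ is $O(1+\log r)$. The mean $\vartheta=r^{-1}\int_0^1W\,dt$ therefore satisfies
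\[
 |\vartheta_{ss}+\vartheta_s+\sin2\vartheta|\le Cr^{-1/10},\qquad s=\log r\ge0,
\]
with $C$ absolute. Fix $R$ so that $CR^{-1/10}\le\eps_1$. Then use \eqref{eq:F} to fix $\delta_1$ so that $(\vartheta,\vartheta_s)\in\mathcal W$ at $r=R$. The conclusion follows from \eqref{eq:pendulum} for $r\ge R$ and from \eqref{eq:F} for $r\le R$.
\end{proof}

\subsection{The multiscale solution}
\begin{prop}\label{prop:example}
There is an integer $\Lambda\ge3$ with the following property. For all large integers $K$ and $L=K^{100}\Lambda^K$, some solution in $\cE_{0,n}$ has $E_*\les KL$ and
\[
 \int_0^L\|\psi(t)-Q\|_{L^\infty}^2dt\gtrsim K^2L,\qquad\int_0^L\Erel(t;1)\,dt\gtrsim K^2L .
\]
\end{prop}
\begin{proof}
\underline{Step 1}: Data on the axis.
Let $\lambda_k=K^{100}\Lambda^k$ for $0\le k\le K$. We call $[i\lambda_k,(i+1)\lambda_k]$, $i\in\mathbb Z$, an interval of level $k$, and assign to it an index $j(I)$. Intervals of level $K$ have index $0$. An interval $I$ of level $k\ge1$ has $\Lambda$ children of level $k-1$. The second child has index $j(I)+1$, and the others have index $j(I)$.

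The first and last children inherit the index of their parent. By induction, the indices of adjacent intervals of the same level differ by at most one. The mean index on level $0$ is $K/\Lambda$.

Fix a cutoff $\sigma\in C_c^\infty(0,\lambda_0)$ with $\sigma=1$ on $[1,\lambda_0-1]$ and $\|\sigma\|_{C^2}\les1$. On $I=[i\lambda_0,(i+1)\lambda_0]$, put $\alpha(t)=\alpha_{j(I)}\sigma(t-i\lambda_0)$. Then $\alpha$ is $L$-periodic and $\|\alpha\|_{C^2}\les K^4$. Up to translation, its restriction to an interval of any level depends only on the level and the index. Let $z=z^\alpha$.

For $J=[t-r,t+r]$, write $Z(J)=z(t,r)$. This number depends only on $\alpha|_J$. If $J$ and $J'$ are adjacent, with $J$ on the left, d'Alembert's formula shows that $Z(J\cup J')-Z(J)-Z(J')$ is one quarter of the integral of $M$ over $(t-r,t+r)\in J\times J'$. By \eqref{eq:axis3}, $|M|\le r^{-1}+CK^8r^{-11/10}$. Hence
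\begin{equation}\label{eq:add}
 |Z(J\cup J')-Z(J)-Z(J')|\les\sqrt{|J||J'|}+K^8|J\cup J'|^{9/10}.
\end{equation}

\step2 Induction on the level.
We claim that, for every interval $I$ of level $k$,
\begin{equation}\label{eq:induction}
 \bigl|Z(J)-\tfrac12e_{j(I)}|J|\bigr|\le\delta_1\lambda_k\qquad\text{for all intervals }J\subset I .
\end{equation}
For $k=0$, split $J$ into a part on which $\alpha=\alpha_{j(I)}$ and at most two parts of length at most one. By Lemmas~\ref{lem:axis} and~\ref{lem:static} and by \eqref{eq:add}, the left-hand side is $O(K^{98})$. This suffices for large $K$.

Assume \eqref{eq:induction} on level $k<K$, and let $I$ have level $k$ and index $j$. Extend $\alpha|_I$ periodically, and let $\tilde z$ be the corresponding solution. After a time translation, Lemma~\ref{lem:equator} applies to $W=\lambda_k^{-1}\tilde z(\lambda_kt,\lambda_kr)-e_jr$. Indeed, by \eqref{eq:axis3} the error in its equation is $O(K^8(\lambda_kr)^{-1/10})=O(K^{-2}r^{-1/10})$. We obtain
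\[
 \bigl|Z(J)-\tfrac12e_j|J|\bigr|\le C_1\lambda_k(1+|J|/\lambda_k)^{9/10}
\]
whenever $J$ lies in a union of consecutive intervals of level $k$ and index $j$.

Now let $J$ lie in an interval of level $k+1$. Split it into its parts in the first child, in the second child, and in the remaining children. The first two parts have length at most $\lambda_k$, so the different index of the second child costs at most $\frac\pi2\lambda_k$. By \eqref{eq:add}, the left-hand side of \eqref{eq:induction} is at most
\[
 C\bigl(\Lambda^{9/10}\lambda_k+\Lambda^{1/2}\lambda_k+K^8\lambda_{k+1}^{9/10}\bigr)\le C'\Lambda^{-1/10}\lambda_{k+1},
\]
with $C'$ independent of $\Lambda$, $K$, and $k$. We fix $\Lambda$ so that $C'\Lambda^{-1/10}\le\delta_1$. This closes the induction.

For the rest of the proof, put $\phi=z/r$. Let $I$ have level $k$. Splitting $[t-r,t+r]$ into boundedly many pieces and using \eqref{eq:add} and \eqref{eq:induction}, we find
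\begin{equation}\label{eq:whitney}
 |\phi(t,r)-e_{j(I)}|\les1\qquad\text{if }\lambda_k\le r\le4\Lambda\lambda_k\text{ and }\operatorname{dist}(t,I)\le4\lambda_k .
\end{equation}

\step3 Energy.
Let $\mathcal A=r^2(\rd_r^2-\rd_t^2)+2r\rd_r$, so that $\mathcal A\phi=rM$, and set
\[
 \mathcal D(r)=\frac1L\int_0^L\Bigl[\frac12|r\rd\phi|^2-\sin^2\phi\Bigr]dt .
\]
By \eqref{eq:axis2} and \eqref{eq:axis3}, for $r\ge\lambda_0$ we have $\mathcal A\phi=O(1)$ and
\[
 r\mathcal D'(r)=\frac1L\int_0^Lr^2(\phi_t^2-\phi_r^2)\,dt+O(1).
\]
For every constant $e$,
\[
 r^2(\phi_t^2-\phi_r^2)=(\phi-e)\mathcal A\phi-\tfrac12\mathcal A\bigl((\phi-e)^2\bigr).
\]
Take an $L$-periodic smooth partition of unity in $t$ at scale $\lambda_k$. On each piece, choose $e$ according to \eqref{eq:whitney}, and move $\mathcal A$ onto the cutoffs in the last term. This yields
\[
 \Bigl|\int_0^\infty\Bigl[\chi\Bigl(\frac r{2\lambda_{k+1}}\Bigr)-\chi\Bigl(\frac r{2\lambda_k}\Bigr)\Bigr]\mathcal D'(r)\,dr\Bigr|\les1\qquad\text{for }0\le k<K .
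\]
We sum over $k$ and integrate by parts. For some $R\in[2L,4L]$, we get
\[
 \mathcal D(R)\le\max_{[2\lambda_0,4\lambda_0]}\mathcal D+CK .
\]

Let $r\in[2\lambda_0,4\lambda_0]$. Since $|M|\le2/\rho$ at radii $\rho\ge R_0=K^{10}$,
\[
 (z_r\pm z_t)(t,r)=(z_r\pm z_t)(t\pm(r-R_0),R_0)+O(\log K).
\]
By Lemma~\ref{lem:static}, the first term on the right is $e_{j(I)}+O(1)$, where $I\ni t\pm(r-R_0)$ has level $0$. The only exceptions are the times within $R_0+1$ of an endpoint of $I$. They have density $O(K^{-90})$, and there the term is $O(K^8)$. Since $r(\phi_r\pm\phi_t)=z_r\pm z_t-\phi$, \eqref{eq:whitney} gives $\mathcal D(r)\les\log^2K$.

Thus $\mathcal D(R)\les K$. Also $\phi(\cdot,R)=O(1)$, by \eqref{eq:whitney} with $k=K$. Hence $\int_0^L|\rd z(t,R)|^2dt\les KL$, and Lemma~\ref{lem:interior} gives
\[
 \int_0^{2L}|\rd z(0,r)|^2dr\les KL .
\]

\step4 Truncation.
Let $\psi$ be the solution in $\cE_{0,n}$ with
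\[
 (w,w_t)|_{t=0}=\chi(r/L)\,(z-z_Q,z_t)|_{t=0}.
\]
By \eqref{eq:kinetic} and Hardy's inequality, $E_*\les KL$. By finite speed of propagation, $H(r,\psi)=z$ for $|t|+r\le L$. So if $t$ lies in the middle half of an interval $I\subset[0,L]$ of level $0$, then $H(r,\psi)=z_{j(I)}$ for $r\le1$. Lemma~\ref{lem:static} and the value of the mean index give
\[
 \int_0^L\sup_{r\le1}|\psi(t,r)|\,dt\ge(cK-C\log K)L\gtrsim KL .
\]
The supremum is at most $n\pi+\|\psi(t)-Q\|_{L^\infty}$. It is also $O(1+\Erel(t;1)^{1/2})$, because $|H(0,\psi)|\le\int_0^1h|\psi_r|\,dr$ for $r\le1$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We begin with \eqref{eq:strichartz}. Fix $\zeta\in C_c^\infty(0,\infty)$ with $\zeta(x)=x$ on $[1,2]$. For $0<a\le1\le\lambda$, take $(w,w_t)|_{t=0}=(a\lambda\zeta(r/\lambda),0)$. By \eqref{eq:kinetic}, $E_*\les a^2\lambda$ and $\|w(t)-w(0)\|_{L^2}\les a\sqrt\lambda\,|t|$. So for $|t|\le c\lambda$, we have $|v-a|\le a/2$ on at least half of $[\lambda,2\lambda]$. On that set, $|\Psi-\Psi_Q|\gtrsim a$. Hence $\|\Psi-\Psi_Q\|_{L^pL^q}^2\gtrsim a^2\lambda$. Since $a^2\lambda$ takes every positive value, \eqref{eq:strichartz} is sharp. This also settles \eqref{eq:angle} for bounded $A$.

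Next take $w(0)=0$, and let $w_t(0)$ be supported in $\{r<\frac12\}$ with $E_*=\frac12\|w_t(0)\|_{L^2}^2=A$. For $|t|\le R/2$, the function $w(t)$ is supported in $\{r<R\}$. By \eqref{eq:kinetic}, the first identity in \eqref{eq:back}, and Hardy's inequality,
\[
 A\les\|\rd w(t)\|_{L^2}^2\les\Erel(t;R)+\int_0^R(\psi-Q)^2dr\les\Erel(t;R).
\]
This gives the lower bound $cAR$ in \eqref{eq:led}, and settles \eqref{eq:led} for bounded $A$.

Finally, let $A$ be large. Choose the largest $K$ for which the energy bound $CKL$ of Proposition~\ref{prop:example} is at most $A$. Then $KL\sim A$ and $K\sim\log A$. The left-hand sides of \eqref{eq:angle} and \eqref{eq:led} are therefore at least $cA\log A$.
\end{proof}

\end{document}
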